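\documentclass[11pt, letterpaper]{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sb}{\mathcal{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\YMH}{YMH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HNS}{HNS}

\begin{document}

\title{A Short Proof of Convergence for the Yang-Mills-Higgs Flow on a Riemann Surface}
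\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wilkin's theorem on the Yang-Mills-Higgs flow over a compact Riemann surface: the flow converges smoothly, its limit varies continuously on each stratum, and this limit is the graded object of the Harder-Narasimhan-Seshadri filtration. The main step is a gradient inequality with the sharp exponent $3/4$, which follows from the Chern-Weil formula and the fact that degrees are integers. The proof uses no real analyticity, gauge fixing or Uhlenbeck compactness, and it does not assume the theorem of Hitchin and Simpson.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main results of Wilkin \cite{Wilkin08} on the gradient flow of the Yang-Mills-Higgs functional. Those results supply the analysis needed to extend the Morse theory of Atiyah and Bott \cite{AtiyahBott83} to the Higgs bundles of Hitchin \cite{Hitchin87}.

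Let $X$ be a compact connected Riemann surface with a conformal metric, and let $E$ be a Hermitian vector bundle of rank $n$ over $X$. Rescaling the metric only rescales the functional and the time variable, so we take the area to be $2\pi$. All integrals over $X$, including the $L^2$ norm $\|\cdot\|$, use the area measure divided by $2\pi$. A \emph{Higgs pair} $x=(A,\phi)$ consists of a smooth unitary connection $A$ and a form $\phi\in\Omega^{1,0}(\End E)$ with $d_A''\phi=0$. The space $\B$ of Higgs pairs carries the $C^\infty$ topology, and all statements about convergence and continuity in $\B$ refer to this topology. The unitary and complex gauge groups are denoted $\G$ and $\G^\C$. Set
\[
K=K_x=i*(F_A+[\phi,\phi^*]),\qquad \YMH(x)=\|K_x\|^2 .
\]
The endomorphism $K$ is Hermitian, and the downward gradient flow of $\YMH$ is
\begin{equation}\label{eqn:flow}
\frac{\partial A''}{\partial t}=d_A''K,\qquad \frac{\partial\phi}{\partial t}=[\phi,K].
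\end{equation}
We write $x_t$ for the solution starting at $x$. The critical points are the pairs at which $DK=0$, where $DK=(\nabla_A K,[\phi,K],[\phi^*,K])$.

\begin{thm}[Convergence of the flow]\label{thm:convergence}
For each $x\in\B$ the flow \eqref{eqn:flow} has a unique smooth solution for all $t\geq0$, and $x_t$ converges in $C^\infty$ to a critical point $r(x)$. The map $r$ is $\G$-equivariant, and it is continuous on $r^{-1}(\eta)$ for every connected component $\eta$ of the critical set. Moreover, for all $k$ and all $0<\sigma<\frac12$,
\[
\YMH(x_t)-\YMH(r(x))=O(t^{-2}),\qquad \|x_t-r(x)\|_{C^k}=O(t^{-\sigma}).
\]
\end{thm}

A \emph{Higgs sub-bundle} is a $\phi$-invariant holomorphic sub-bundle, its slope is $\mu=\deg/\rank$, and a Higgs bundle is \emph{stable} if all of its non-zero proper Higgs sub-bundles have smaller slope than it has. A \emph{Harder-Narasimhan-Seshadri (HNS) filtration} of $x$ is a chain $0=E_0\subset\cdots\subset E_\ell=E$ of Higgs sub-bundles whose quotients $Q_a=E_a/E_{a-1}$ are stable, with slopes $\mu_1\geq\cdots\geq\mu_\ell$. To obtain one, choose $E_1$ of least rank among the Higgs sub-bundles of greatest slope, and repeat on $E/E_1$. The graded object is the Higgs bundle $\Gr^{\HNS}(x)=\bigoplus_a Q_a$. The \emph{Harder-Narasimhan type} of $x$ is the $n$-tuple in which each $\mu_a$ is listed $\rank Q_a$ times.

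\begin{thm}[Identification of the limit]\label{thm:graded}
For each $x\in\B$ there is an isomorphism of Higgs bundles $r(x)\cong\Gr^{\HNS}(x)$.
\end{thm}

\begin{cor}[Equality of the stratifications]\label{cor:strata}
Let $\B_\mu$ be the set of Higgs pairs of Harder-Narasimhan type $\mu$, and let $\eta_\mu$ be the set of critical points in $\B_\mu$. Then $r^{-1}(\eta_\mu)=\B_\mu$, and the flow is a $\G$-equivariant strong deformation retraction of $\B_\mu$ onto $\eta_\mu$.
\end{cor}

Apart from the explicit rates, these are Theorems 1.1, 1.4 and 1.3 of \cite{Wilkin08}. They also hold with fixed determinant (Remark \ref{rek:det}). The new ingredient is the following inequality.

\begin{thm}[Gradient inequality]\label{thm:gradient}
For each $M>0$ there is a constant $C=C(X,n,M)$ such that every Higgs pair with $|K|\leq M$ and $|\nabla_AK|\leq M$ on $X$ satisfies
\[
\dist\Big(\YMH(x),\tfrac{1}{n!}\Z\Big)\leq C\,\|DK\|^{4/3}.
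\]
\end{thm}

The reason is that when $DK$ is small, the eigenvalues of $K$ are almost constant and fall into narrow clusters. Each cluster spans a smooth sub-bundle, and the Chern-Weil formula forces the cluster to lie close to the slope of that sub-bundle, which is a rational number with denominator at most $n$.

For the Yang-Mills flow, convergence and the description of the limit are due to R{\aa}de \cite{Rade92} and Daskalopoulos \cite{Daskal92}. The proof in \cite{Wilkin08} follows R{\aa}de and Simon \cite{Simon83}. It finds a subsequential limit by Uhlenbeck compactness, passes to a slice through that limit, reduces to finite dimensions, and applies {\L}ojasiewicz's theorem on real analytic functions. Later work on coupled flows \cite{FeehanMaridakis,Trautwein16} also rests on the {\L}ojasiewicz-Simon inequality. Theorem \ref{thm:gradient} replaces all four steps, because it is gauge invariant and makes no reference to a nearby critical point. Its uniformity also gives the continuity of $r$. We then use this continuity to identify the limit, in place of the convex invariant functionals and the induction on limiting sub-bundles in \cite{Wilkin08}. Beyond the maximum principle, the Sobolev inequalities and the elliptic estimate for $d''$, the only analytic input is short-time existence for a semilinear heat equation.

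The exponent $3/4$ was found by Neeman \cite{Neeman85} and Fisher \cite{Fisher} for moment maps of finite-dimensional representations, and these are the closest precedents for Theorem \ref{thm:gradient}. Amdeberhan and H\`a \cite{AmdeberhanHa} deduce from Fisher's theorem the same exponent for the Yang-Mills functional near the product connection on a $2$-torus. Applying the Chern-Weil formula to spectral projections is familiar from \cite{AtiyahBott83,UhlenbeckYau86,Simpson88}, where the eigenvalues are exactly constant. To our knowledge the quantitative use made of it here is new. The remaining steps adapt known arguments, which are credited where they occur. For Uhlenbeck limits of the flow in higher dimensions see \cite{LiZhang11,JiangZhang}, and for finer asymptotics of the evolving metric when $\phi=0$ see \cite{HKKP,Lam}.

Section \ref{sec:prelim} collects the formulas that we need. Theorems \ref{thm:convergence} and \ref{thm:gradient} are proved in Section \ref{sec:analysis}, Theorem \ref{thm:graded} in Section \ref{sec:graded}, and Corollary \ref{cor:strata} in Section \ref{sec:strata}.

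\section{Preliminaries}\label{sec:prelim}

We write $\nabla$ for the connection induced by $A$ and the Levi-Civita connection, $\Delta=d^*d$ for the Laplacian on functions, and $\|\cdot\|_\infty$ for the supremum norm. Endomorphisms carry the Hilbert-Schmidt norm. The $C^k$ norms are defined by a fixed connection $\nabla^0$, and a subset of $\B$ is \emph{bounded} if it is bounded in every $C^k$ norm.

Locally write $\phi=\varphi\,e$, where $e$ is a $(1,0)$-form of unit length, so that $K=i*F_A+[\varphi,\varphi^*]$. For a section $s$ of any Hermitian Higgs bundle put
\[
D''s=(d_A''s,\ \phi s),\qquad Ds=(\nabla s,\ \phi s,\ \phi^*s).
\]
Then $D^*D=\nabla^*\nabla+\varphi^*\varphi+\varphi\varphi^*$. The Weitzenb\"ock formula $\nabla^*\nabla=2(d_A'')^*d_A''+i*F_A$ therefore gives
\begin{equation}\label{eqn:weitz}
D^*D=2(D'')^*D''+K .
\end{equation}
Two pairs $x,y$ make $\Hom(E,E)$ into a Higgs bundle, on which $K$ acts by $f\mapsto K_yf-fK_x$. A \emph{morphism} $f:x\to y$ is a section with $D''f=0$. The group $\G^\C$ acts on pairs by $D''\mapsto gD''g^{-1}$, and its orbits are the isomorphism classes.

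Along the flow $\dot A=d_A''K-d_A'K$, $\dot\varphi=[\varphi,K]$ and $\dot\varphi^*=-[\varphi^*,K]$. Hence
\[
\partial_t(i*F_A)=-\nabla^*\nabla K,\qquad
\partial_t[\varphi,\varphi^*]=-[\varphi^*,[\varphi,K]]-[\varphi,[\varphi^*,K]].
\]
With the norm $|\dot x|^2=|\dot A|^2+2|\dot\phi|^2$ on tangent vectors, we obtain
\begin{equation}\label{eqn:heat}
\dot K=-D^*DK,\qquad |\dot x|=|DK|,\qquad \frac{d}{dt}\YMH(x_t)=-2\|DK\|^2 .
\end{equation}
Any section with $\dot s=-D^*Ds$ satisfies
\begin{equation}\label{eqn:sub}
(\partial_t+\Delta)|s|^2=-2|Ds|^2 .
\end{equation}
Given a solution $x_t$, define $g_t\in\G^\C$ by the ordinary differential equation
\begin{equation}\label{eqn:g}
\dot g_t=-K_{x_t}g_t,\qquad g_0=\id .
\end{equation}
Since \eqref{eqn:flow} says that $\partial_tD''=[D'',K]$, the operator $g_t^{-1}D_t''g_t$ is constant in $t$. Thus $g_t:x_0\to x_t$ is an isomorphism.

The first lemma is the usual Chern-Weil formula, stated for sub-bundles that need not be holomorphic.

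\begin{lem}[Chern-Weil formula]\label{lem:cw}
Let $P$ be a smooth orthogonal projection of $E$, and let $\deg P\in\Z$ be the degree of its image. Then
\[
\Big|\int_X\tr(PK)-\deg P\Big|\leq\|DP\|^2 .
\]
If the image is a Higgs sub-bundle, then $\int_X\tr(PK)\geq\deg P$.
\end{lem}

\begin{proof}
The induced connection on the image has curvature $PF_AP+P\,d_AP\wedge d_AP$, and $\tr(P[\varphi,\varphi^*])=|P\varphi(1-P)|^2-|(1-P)\varphi P|^2$. Taking the trace of the curvature and integrating gives
\[
\int_X\tr(PK)-\deg P=\|P(D''P)\|^2-\|(1-P)(D''P)\|^2 .
\]
Both norms on the right are at most $\|DP\|$, and the second vanishes for a Higgs sub-bundle.
\end{proof}

The second lemma is a form of the maximum principle used in \cite{Donaldson85,Simpson88,HKKP} to compare two evolving metrics.

\begin{lem}[Comparison of two solutions]\label{lem:compare}
Let $x_t$ and $y_t$ be solutions, with corresponding gauge transformations $g_t$ and $g_t'$, and let $f_0:x_0\to y_0$ be an isomorphism. Then the isomorphisms $f_t=g_t'f_0g_t^{-1}:x_t\to y_t$ satisfy $\dot f=-D^*Df$. The norms $\|f_t\|_\infty$ and $\|f_t^{-1}\|_\infty$ are non-increasing, and $2\int\|Df_t\|^2\,dt\leq\|f_0\|^2$.
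\end{lem}

\begin{proof}
We have $\dot f=-(K_yf-fK_x)$ and $D''f=0$, so $\dot f=-D^*Df$ by \eqref{eqn:weitz}. The same holds for $f^{-1}$. The other claims follow from \eqref{eqn:sub}, by the maximum principle and by integration.
\end{proof}

\begin{rek}\label{rek:det}
In the fixed determinant case $\phi$ is trace-free, the connection on $\det E$ is prescribed, and the flow uses the trace-free part of $K$. Add to every $A$ one fixed imaginary scalar $1$-form, chosen so that the prescribed connection acquires constant curvature. This tensors every Higgs bundle with the same line bundle of degree zero, so it commutes with the gauge action, the trace-free flow and $\Gr^{\HNS}$. Now $\tr K$ is constant, and by \eqref{eqn:heat} it remains so along \eqref{eqn:flow}. Hence \eqref{eqn:flow} preserves the fixed determinant locus and agrees there with the trace-free flow, and this case follows by restriction.
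\end{rek}

\section{Convergence of the gradient flow}\label{sec:analysis}

The proof of Theorem \ref{thm:convergence} uses Theorem \ref{thm:gradient} and three standard facts, which we state first and prove in Sections \ref{subsec:bounds} and \ref{subsec:existence}. Throughout, $\Sb$ denotes a bounded subset of $\B$.

\begin{prop}[Covariant bounds]\label{prop:bounds}
If $x_t$, $0\leq t<T\leq\infty$, is a solution with $x_0\in\Sb$, then $\|\nabla^kK\|_\infty+\|\nabla^k\phi\|_\infty\leq C(k,\Sb)$ for all $k$ and $t$. In particular $\|\nabla^k\dot x_t\|_\infty\leq C(k,\Sb)$.
\end{prop}

\begin{lem}[Change of connection]\label{lem:change}
Let $x_t$, $0\leq t<T\leq\infty$, be a smooth path with $x_0\in\Sb$, and suppose that $\int_0^T\|\nabla^k\dot x_t\|_\infty\,dt\leq M_k<\infty$ for all $k$. Then
\[
\|\dot x_t\|_{C^k}\leq C\sum_{j\leq k}\|\nabla^j\dot x_t\|_\infty ,
\]
where $C$ depends only on $k$, $\Sb$ and the $M_j$. In particular, $x_t$ converges in $C^\infty$ as $t\to T$.
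\end{lem}

\begin{prop}[Existence, uniqueness and continuous dependence]\label{prop:existence}
Each $x\in\B$ is the initial value of a unique smooth solution on $[0,\infty)$, and $(t,x)\mapsto x_t$ is continuous.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
Let $\varepsilon(t)=\|\dot x_t\|=\|DK_{x_t}\|$ and $c(x)=\lim_{t\to\infty}\YMH(x_t)$. By \eqref{eqn:heat} we have $\int_0^\infty\varepsilon^2\,dt<\infty$, so $\varepsilon(t_j)\to0$ for some sequence $t_j\to\infty$. Proposition \ref{prop:bounds} shows that Theorem \ref{thm:gradient} applies along the whole flow line with one constant. Therefore $c(x)\in\frac1{n!}\Z$.

Call $x$ \emph{settled} if $\YMH(x)<c(x)+1/(2\,n!)$. For any $x$, the pair $x_T$ is settled when $T$ is large. It is therefore enough to prove convergence, and the rates, for settled $x\in\Sb$. The constants below depend only on $\Sb$, $k$ and $\sigma$.

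\smallskip
\emph{Step 1: decay in $L^2$.} Since $x$ is settled, $q(t)=\YMH(x_t)-c(x)$ is the distance from $\YMH(x_t)$ to $\frac1{n!}\Z$. Theorem \ref{thm:gradient} gives $\dot q=-2\varepsilon^2\leq-q^{3/2}/C$, and so $q(t)\leq Ct^{-2}$. Put $\theta=\frac23(1+\sigma)<1$. By H\"older's inequality,
\[
\int_t^{2t}\varepsilon^\theta\,ds\leq t^{1-\theta/2}\,q(t)^{\theta/2}\leq Ct^{1-3\theta/2}=Ct^{-\sigma}.
\]
Summing over dyadic intervals gives
\begin{equation}\label{eqn:tail}
\int_t^\infty\varepsilon^\theta\,ds\leq Ct^{-\sigma}.
\end{equation}

\emph{Step 2: smooth convergence.} Let $b_j=\|\nabla^j\dot x_t\|$. Integration by parts gives $b_j^2\leq\sqrt2\,b_{j-1}b_{j+1}$, and hence $b_j\leq Cb_0^{1-j/N}b_N^{j/N}$ for $j<N$. All of the $b_N$ are bounded by Proposition \ref{prop:bounds}, so taking $N$ large gives $b_j\leq C\varepsilon^\theta$. For any tensor $w$ we have $\|w\|_\infty\leq C(\|w\|+\|\nabla w\|+\|\nabla^2w\|)$ with $C$ independent of $A$. This follows from Kato's inequality $|d|w||\leq|\nabla w|$ and the scalar embeddings $W^{1,2}\subset L^4$ and $W^{1,4}\subset C^0$. Therefore $\|\nabla^k\dot x_t\|_\infty\leq C\varepsilon^\theta$ for every $k$.

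By \eqref{eqn:tail} and the boundedness of $\varepsilon$, Lemma \ref{lem:change} applies with $T=\infty$. It shows that $x_t$ has a smooth limit $r(x)\in\B$, with
\begin{equation}\label{eqn:rate}
\|x_t-r(x)\|_{C^k}\leq Ct^{-\sigma}\qquad\text{for all settled }x\in\Sb .
\end{equation}
The limit is critical because $\varepsilon(t_j)\to0$. Equivariance of $r$ follows from uniqueness of the flow.

\smallskip
\emph{Step 3: continuity.} Here we argue as in \cite{Rade92,Lerman}. Suppose that $x^j\to x$ in $\B$ and that $c(x^j)=c(x)$ for all $j$. Choose $T$ so that $x_T$ is settled. By Proposition \ref{prop:existence}, $x_T^j\to x_T$. Hence for large $j$ the pairs $x_T^j$ are settled and lie in one bounded set, and by \eqref{eqn:rate} the convergence $x_t^j\to r(x^j)$ is uniform in $j$. Since $x_t^j\to x_t$ for each finite $t$, it follows that $r(x^j)\to r(x)$. Indeed, setting $x_\infty=r(x)$, the same uniformity shows that
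\begin{equation}\label{eqn:cont}
(t,x)\mapsto x_t\ \text{ is continuous on }\ [0,\infty]\times\{x\in\B: c(x)=c_0\}\ \text{ for each }c_0 .
\end{equation}
Finally, a critical point $y$ has $\YMH(y)=c(y)\in\frac1{n!}\Z$, so $\YMH$ is constant on each component $\eta$ of the critical set. Thus $c$ is constant on $r^{-1}(\eta)$, and $r$ is continuous there.
\end{proof}

\subsection{The gradient inequality}\label{subsec:gradient}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
Let $\delta>0$ be any number with $\|DK\|^2\leq\delta^3$. We show that the distance in question is at most $C\delta^2$, where constants depend only on $X$, $n$ and $M$. The distance never exceeds $1$, so we may assume that $\delta$ is small in terms of these data.

\smallskip
\emph{Step 1: the eigenvalues form clusters.} Let $\lambda_1\leq\cdots\leq\lambda_n$ be the eigenvalues of $K$, regarded as functions on $X$. The ordered eigenvalues of a Hermitian matrix are $1$-Lipschitz functions of the matrix, so parallel transport along curves shows that $|d\lambda_i|\leq|\nabla K|$ almost everywhere. By Morrey's inequality,
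\[
\max\lambda_i-\min\lambda_i\leq C\|\nabla K\|_{L^3}\leq CM^{1/3}\|\nabla K\|^{2/3}\leq C\delta .
\]
Let $\Sigma=\bigcup_i\lambda_i(X)$, and let $I_1,\ldots,I_m$ be the components of the open $\delta$-neighbourhood of $\Sigma$. Each $I_a$ is an interval of length at most $C\delta$. It is the open $\delta$-neighbourhood of the convex hull $J_a$ of $\Sigma\cap I_a$. Let $\gamma\geq2\delta$ be the least distance between two of the $J_a$, with $\gamma=\infty$ if $m=1$. Each $\lambda_i(X)$ lies in a single $J_a$, so the spectral projection $P_a$ of $K$ associated to $J_a$ is smooth. Denote its rank by $n_a$ and its degree by $d_a$.

\smallskip
\emph{Step 2: the projections are almost parallel.} Each component of $D$ acts on $\End E$ as a derivation $\xi$, namely a covariant derivative or the commutator with $\varphi$ or $\varphi^*$. At a given point choose an orthonormal eigenbasis of $K$, in which $P_a=\diag(p_i)$ with $p_i\in\{0,1\}$. Applying $\xi$ to $P_a^2=P_a$ shows that $(\xi P_a)_{ij}=0$ when $p_i=p_j$. Applying $\xi$ to $[K,P_a]=0$ gives
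\[
(\lambda_i-\lambda_j)(\xi P_a)_{ij}=(p_i-p_j)(\xi K)_{ij},
\]
and $|\lambda_i-\lambda_j|\geq\gamma$ when $p_i\neq p_j$. Therefore $|DP_a|\leq|DK|/\gamma$, and Lemma \ref{lem:cw} gives
\begin{equation}\label{eqn:defect}
\Big|\int_X\tr(P_aK)-d_a\Big|\leq\frac{\delta^3}{\gamma^2}.
\end{equation}

\emph{Step 3: integrality separates the clusters.} Since $\gamma\geq2\delta$, the right-hand side of \eqref{eqn:defect} is at most $\delta/4$. The number $n_a^{-1}\int_X\tr(P_aK)$ is an average of points of $J_a$, so it lies in $J_a$. Hence the slope $\mu_a=d_a/n_a$ lies in $I_a$. The $\mu_a$ are therefore distinct fractions with denominators at most $n$, and so they differ by at least $n^{-2}$. It follows that $\gamma\geq n^{-2}-C\delta\geq\frac12n^{-2}$. The right-hand side of \eqref{eqn:defect} is thus at most $4n^4\delta^3$.

\smallskip
\emph{Step 4: the energy.} Let $N=\sum_a\mu_aP_a$. Then $|K-N|\leq C\delta$ pointwise, because $\mu_a\in I_a$. Also $|\mu_a|\leq M+\delta$, and so
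\[
\|K\|^2-\|N\|^2=\|K-N\|^2+2\sum_a\mu_a\Big(\int_X\tr(P_aK)-d_a\Big)
\]
has absolute value at most $C\delta^2$. Finally, $\|N\|^2=\sum_ad_a^2/n_a\in\frac1{n!}\Z$.
\end{proof}

\begin{rek}
The exponent cannot be improved. On the trivial rank $2$ bundle over a flat torus, take the product connection and $\phi=\left(\begin{smallmatrix}0&s\\0&0\end{smallmatrix}\right)dz$. Then $\YMH$ and $\|DK\|$ are non-zero constant multiples of $|s|^4$ and $|s|^3$ respectively.
\end{rek}

\subsection{Bounds along the flow}\label{subsec:bounds}

The bound on $\phi$ below is a parabolic version of estimates in \cite{Hitchin87,Simpson92}. The higher derivatives are treated by Bernstein's method (cf.\ \cite{HongTian04}).

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
By \eqref{eqn:heat} and \eqref{eqn:sub}, $\|K\|_\infty$ is non-increasing. Let $B=[\varphi,\varphi^*]$ and let $\kappa$ be the Gauss curvature of $X$. Since $\phi$ is holomorphic, the Weitzenb\"ock formula gives $\nabla^*\nabla\phi=[K-B,\phi]-\kappa\phi$. Therefore
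\begin{equation}\label{eqn:phi}
(\partial_t+\nabla^*\nabla)\phi=-[B,\phi]-\kappa\phi .
\end{equation}
As $\langle[B,\phi],\phi\rangle=|B|^2$, this implies $(\partial_t+\Delta)|\phi|^2\leq-2|B|^2-2\kappa|\phi|^2$.

Let $\rho$ be the spectral radius of $\varphi$. It is independent of $t$, because $\phi$ evolves by conjugation. As a function of the matrix $\varphi$, the quantity $|B|+\rho^2$ is continuous and homogeneous of degree two. It vanishes only at $0$, since a normal nilpotent matrix is zero. Hence $|\phi|^2\leq C(|B|+\rho^2)$, and so $(\partial_t+\Delta)|\phi|^2\leq C-|\phi|^4/C$. The maximum principle now bounds $|\phi|$.

For the derivatives put $u=(K,\phi)$. By \eqref{eqn:heat} and \eqref{eqn:phi}, $(\partial_t+\nabla^*\nabla)u$ is a real polynomial in $u$. So is $F_A$, while $\dot A$ is linear in $\nabla u$. Commuting $\nabla$ with $\partial_t$ introduces $\dot A$, and commuting it with $\nabla^*\nabla$ introduces $F_A$, $\kappa$ and their first derivatives. By induction, $(\partial_t+\nabla^*\nabla)\nabla^ku$ is a sum of contractions of fixed tensors on $X$ with products
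\[
\nabla^{j_1}u\otimes\cdots\otimes\nabla^{j_s}u,\qquad j_1+\cdots+j_s\leq k .
\]
Let $w_j=|\nabla^ju|^2$, and suppose that $w_0,\ldots,w_{k-1}$ are bounded, where $k\geq1$. Each of the products contains $\nabla^ku$ at most once, so
\[
(\partial_t+\Delta)w_k\leq C(1+w_k),\qquad (\partial_t+\Delta)w_{k-1}\leq C-2w_k .
\]
Then $w=w_k+(C+1)w_{k-1}$ satisfies $(\partial_t+\Delta)w\leq C'-w$. Thus $w\leq\max\{C',\|w(0)\|_\infty\}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:change}]
The case $k=0$ is trivial. If the estimate holds for $k-1$, then integrating it bounds $a_t=\nabla-\nabla^0$ in $C^{k-1}$. The difference $(\nabla^0)^k\dot x-\nabla^k\dot x$ is a sum of products of one factor $\nabla^j\dot x$ with factors $(\nabla^0)^ia_t$, where $i,j<k$. This gives the estimate for $k$.
\end{proof}

\subsection{Existence and uniqueness}\label{subsec:existence}

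\begin{proof}[Proof of Proposition \ref{prop:existence}]
Short-time existence is proved as in \cite{Donaldson85} and \cite[Section 6]{Simpson88}. For a positive Hermitian endomorphism $h$, let
\[
K(h)=i*\big(F_A+d_A''(h^{-1}d_A'h)+[\phi,h^{-1}\phi^*h]\big).
\]
This is the endomorphism $K$ of the initial Higgs bundle for the metric $\langle h\,\cdot,\cdot\rangle$, so $hK(h)$ is Hermitian. The equation $\dot h=-2hK(h)$ with $h(0)=\id$ is semilinear with principal part $\partial_t+\nabla^*\nabla$, and so it has a smooth positive solution for a short time. Solve $\dot g=-gK(h)$ with $g(0)=\id$. Both $h$ and $g^*g$ solve the linear equation $\dot v=-K(h)^*v-vK(h)$, so $h=g^*g$. The pair $x_t=g_t\cdot x$ therefore has $K=gK(h)g^{-1}$. Hence $\dot g=-Kg$, and $x_t$ solves \eqref{eqn:flow}.

If a solution is defined on $[0,T)$ with $T<\infty$, then it converges smoothly as $t\to T$ by Proposition \ref{prop:bounds} and Lemma \ref{lem:change}. It can therefore be continued, and so it exists for all time.

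If two solutions have $x_0=y_0$, apply Lemma \ref{lem:compare} with $f_0=\id$. The singular values $s_i$ of $f_t$ satisfy $\sum_i(s_i^2+s_i^{-2})\leq2n$, so they all equal $1$. Then $|f_t|^2$ is constant, and \eqref{eqn:sub} gives $Df_t=0$. Hence $\dot f=0$, so $f_t=\id$ and $x_t=y_t$.

Finally, let $x^j\to x$. On a finite time interval, $x^j_t$ and $\dot x^j_t$ are uniformly bounded in every $C^k$ norm, by Proposition \ref{prop:bounds} and Lemma \ref{lem:change}. By the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence converging in each $C^k$, uniformly in $t$, to a solution starting at $x$. By uniqueness this solution is $x_t$, which proves continuity.
\end{proof}

\section{The limit is the graded object}\label{sec:graded}

We first show that the limit depends only on the isomorphism class of $x$. We then move $x$ within its isomorphism class towards the graded object, and use the continuity of $r$.

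\begin{lem}\label{lem:morphisms}
Suppose that $x^j\to x$ and $y^j\to y$ in $\B$, and that $f_j:x^j\to y^j$ are morphisms bounded in $L^2$. Then a subsequence of the $f_j$ converges in $C^\infty$ to a morphism $x\to y$.
\end{lem}

\begin{proof}
Let $d''$ be the Cauchy-Riemann operator on $\Hom(E,E)$ defined by $x$ and $y$. Then $d''f_j=\alpha_j(f_j)$, where the bundle maps $\alpha_j$ tend to zero in $C^\infty$. The elliptic estimate gives $\|f_j\|_{H^{k+1}}\leq C_k\|f_j\|_{H^k}$ for all $k$. Hence a subsequence converges smoothly, and the equation $D''f_j=0$ passes to the limit.
\end{proof}

The next lemma is an analogue of the Ness uniqueness theorem. For the Yang-Mills flow compare \cite[Theorem A]{Trautwein15}.

\begin{lem}\label{lem:orbit}
If $x\cong y$, then $r(x)$ and $r(y)$ lie in the same $\G$-orbit.
\end{lem}

\begin{proof}
Lemma \ref{lem:compare} gives isomorphisms $f_t:x_t\to y_t$ with $f_t$ and $f_t^{-1}$ uniformly bounded, and with $\|Df_{t_j}\|\to0$ for some $t_j\to\infty$. By Lemma \ref{lem:morphisms}, a subsequence converges to an isomorphism $f:r(x)\to r(y)$ with $Df=0$. That is, $f$ is parallel and intertwines both the Higgs fields and their adjoints. The same then holds for $f^*$, and hence for the unitary map $f(f^*f)^{-1/2}$.
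\end{proof}

The stable case yields the existence theorem of Hitchin \cite{Hitchin87} and Simpson \cite{Simpson88}, which is all that we need from it. We include the short proof. As in \cite{Donaldson83}, the idea is to produce a non-zero morphism from $x$ to the limit.

\begin{lem}\label{lem:stable}
If $x$ is stable, then $r(x)\cong x$ and $K_{r(x)}=\mu(E)\id$.
\end{lem}

\begin{proof}
Let $y=r(x)$. Since $DK_y=0$, the eigenvalues of $K_y$ are constant, their mean is $\mu(E)$, and the eigenbundles are Higgs direct summands of $y$. Let $\nu\leq\mu(E)$ be the least eigenvalue, $V$ its eigenbundle and $P$ the projection onto $V$. Choose $\gamma>0$ so that all other eigenvalues are at least $\nu+\gamma$. By Lemma \ref{lem:cw}, every Higgs sub-bundle of $V$ has slope at most $\nu$.

Replacing $x$ by some $x_T$, we may assume that $\|K_{x_t}-K_y\|_\infty\leq\beta$ for all $t\geq0$, where $\beta<\gamma n/(n+1)^2$. With $g_t$ as in \eqref{eqn:g}, the functions $p=\|Pg_t\|^2$ and $q=\|(1-P)g_t\|^2$ satisfy
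\[
\dot p\geq-2\nu p-2\beta(p+q),\qquad \dot q\leq-2(\nu+\gamma)q+2\beta(p+q).
\]
Initially $q<np$. At any time when $q=np$ we have $\dot q-n\dot p\leq2\big(\beta(n+1)^2-\gamma n\big)p<0$. Hence $q<np$ for all $t$. By Lemma \ref{lem:morphisms}, $g_t/\|g_t\|$ converges along a subsequence to a morphism $f:x\to y$, and $\|Pf\|^2\geq1/(n+1)$.

Let $W\neq0$ be the image sheaf of $Pf$ and let $\overline W\subset V$ be its saturation, which is a Higgs sub-bundle. Since $W$ is a quotient of the stable Higgs bundle $x$,
\[
\mu(E)\leq\mu(W)\leq\mu(\overline W)\leq\nu\leq\mu(E).
\]
Equality holds throughout. By stability $Pf$ is then injective as a map of sheaves, and so $W=\overline W=V=E$. Thus $f$ is an isomorphism and $K_y=\mu(E)\id$.
\end{proof}

The degeneration and the lower bound in the following proof are those of Atiyah and Bott \cite[Section 8]{AtiyahBott83}.

\begin{proof}[Proof of Theorem \ref{thm:graded}]
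Let $\{E_a\}$ be an HNS filtration of $x$. By Lemma \ref{lem:stable}, each $Q_a$ has a metric for which $K=\mu_a\id$. Split the filtration smoothly, so that $E=\bigoplus_aQ_a$. Any two metrics on $E$ are related by an element of $\G^\C$. By Lemma \ref{lem:orbit} we may therefore replace $x$ by an isomorphic pair and assume that the direct sum metric is the given one.

The operator $D''$ of $x$ is now block upper triangular. Its diagonal part is a pair $y\cong\Gr^{\HNS}(x)$ with $K_y=\bigoplus_a\mu_a\id$, so $y$ is critical and $r(y)=y$. The gauge transformation $\diag(s,s^2,\ldots,s^\ell)$ multiplies the $(a,b)$ block by $s^{a-b}$. It therefore produces pairs $x^s\cong x$ with $x^s\to y$ as $s\to\infty$. By Lemma \ref{lem:orbit}, $c(x)=c(x^s)\leq\YMH(x^s)$ for all $s$, and hence $c(x)\leq\YMH(y)$.

For the reverse inequality let $z\cong x$, and let $\pi_a$ be the orthogonal projections onto the terms of the corresponding filtration of $z$. Put
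\[
N=\sum_a\mu_a(\pi_a-\pi_{a-1})=\mu_\ell\id+\sum_{a<\ell}(\mu_a-\mu_{a+1})\pi_a .
\]
Since $\mu_a\geq\mu_{a+1}$, Lemma \ref{lem:cw} gives
\[
\int_X\tr(NK_z)\geq\mu_\ell\deg E+\sum_{a<\ell}(\mu_a-\mu_{a+1})\deg E_a=\sum_a\mu_a\deg Q_a=\|N\|^2 .
\]
By the Cauchy-Schwarz inequality, $\YMH(z)\geq\|N\|^2=\YMH(y)$. Taking $z=x_t$ shows that $c(x)\geq\YMH(y)$.

Thus $c(x^s)=c(y)$ for all $s$, and \eqref{eqn:cont} gives $r(x^s)\to r(y)=y$. By Lemma \ref{lem:orbit} there are unitary isomorphisms $r(x)\to r(x^s)$. By Lemma \ref{lem:morphisms}, a subsequence of these converges to a unitary isomorphism $r(x)\to y$.
\end{proof}

\section{The two stratifications}\label{sec:strata}

\begin{proof}[Proof of Corollary \ref{cor:strata}]
The partial sums of $\bigoplus_aQ_a$ form an HNS filtration of $\Gr^{\HNS}(x)$, so $x$ and $r(x)$ have the same type by Theorem \ref{thm:graded}. Hence $r^{-1}(\eta_\mu)=\B_\mu$. The flow preserves $\B_\mu$, because $x_t\cong x$, and it fixes $\eta_\mu$ pointwise. On $\B_\mu$ the function $c$ has the constant value $\sum_a\mu_a^2\rank Q_a$, so the flow is continuous on $[0,\infty]\times\B_\mu$ by \eqref{eqn:cont}.
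\end{proof}

The closure relation for the sets $r^{-1}(\eta)$, where $\eta$ is a component of the critical set, follows in the same way. The function $c(x)=\inf_t\YMH(x_t)$ is upper semicontinuous, so a point $x$ in the closure of $r^{-1}(\eta)$ has $c(x)\geq\YMH(\eta)$. If equality holds, then $r(x)\in\eta$ by \eqref{eqn:cont}. Thus the closure of $r^{-1}(\eta)$ meets no other stratum except those with strictly larger critical value.

\end{document}
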